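\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Db}{\overline{D}}
\newcommand{\inj}{\operatorname{inj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The radius in the Bers--Royden theorem]{On the radius $1/3$ in the Bers--Royden extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic motion over the unit ball of a complex Banach space is known to extend to the Riemann sphere over the ball of radius $1/3$. We show that this radius is not optimal: it can be replaced by a larger absolute constant. We also determine exactly for which Riemann surfaces $1/3$ is the largest radius of a Teichm\"uller ball admitting a holomorphic section into the Beltrami coefficients. This happens if and only if all thick parts of the surface have bottom of the spectrum zero. The proof combines the equality case of the Schwarz lemma with a perturbation of the Ahlfors--Weill extension. Finally, holomorphic maps from balls into Teichm\"uller spaces cannot in general be lifted beyond the radius $4/\pi^2$.
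\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $\B$ be the open unit ball of a complex Banach space, and let $E\subset\Ch$ contain at least three points. A holomorphic motion of $E$ over $\B$ is a map $h:\B\times E\to\Ch$ which is holomorphic in the first variable and injective in the second, with $h(0,z)=z$. Motions over the unit disk $\D$ were introduced by Ma\~n\'e, Sad and Sullivan \cite{MSS}. Sullivan and Thurston \cite{ST} proved that they extend to motions of $\Ch$ over a smaller disk of universal radius. Bers and Royden \cite{BR} obtained the radius $1/3$, and S\l odkowski \cite{Slo} the radius $1$.

S\l odkowski's theorem does not carry over to general parameter spaces of higher dimension, see \cite{Hub,Ea97}. The argument of Bers and Royden does: every holomorphic motion over $\B$ extends to $\Ch$ over $\frac13\B$, see Mitra \cite{Mit}. To our knowledge no larger radius has been obtained in this generality.

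The number $1/3$ is the quotient of two sharp constants. A univalent function on $\D$ with a $k$-quasiconformal extension satisfies
\begin{equation}\label{eq:6k}
(1-|z|^2)^2|Sf(z)|\le 6k ,
\end{equation}
and the Ahlfors--Weill formula \cite{AW}, which depends holomorphically on the Schwarzian derivative $Sf$, gives a quasiconformal extension when the supremum of the left side is less than $2$. It is thus natural to ask whether $1/3$ is the true radius. Our main result shows that it is not.

\begin{theorem}\label{th:motion}
There is an absolute constant $r_0>1/3$ with the following property. Let $\B$ be the unit ball of a complex Banach space and let $E\subset\Ch$ contain at least three points. Then every holomorphic motion of $E$ over $\B$, restricted to $r_0\B$, extends to a holomorphic motion of $\Ch$ over $r_0\B$.
\end{theorem}

\noindent We do not determine the best value of $r_0$, and the gain over $1/3$ comes from a compactness argument.

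The underlying question concerns Teichm\"uller spaces, and there the role of $1/3$ can be described completely. Let $X=\D/\Gamma$ be a hyperbolic Riemann surface, and let $\Phi$ be the Bers projection from the Beltrami coefficients $M(\Gamma)$ onto the Teichm\"uller space $T(\Gamma)$. Write $T_k(\Gamma)=\{\Phi(\mu):\|\mu\|_\infty<k\}$. We define $\kappa(X)$ as the supremum of those $k\le1$ for which there is a holomorphic map
\[
\sigma:T_k(\Gamma)\to M(\Gamma),\qquad \sigma(0)=0,\quad \Phi\circ\sigma=\mathrm{id}.
\]
The Ahlfors--Weill section gives $\kappa(X)\ge1/3$, while by Earle \cite{Ea69} there is in general no holomorphic section over the whole space. Let $X_R$ be the set where the injectivity radius exceeds $R$, and put
\[
\Lambda(X,R)=\inf\Big\{\int_X|\nabla v|^2 : v\in C_c^\infty(X_R),\ \int_Xv^2=1\Big\},
\]
with $\Lambda(X,R)=\infty$ if $X_R$ is empty.

\begin{theorem}\label{th:section}
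For every hyperbolic Riemann surface $X$ we have $\kappa(X)=1/3$ if and only if $\Lambda(X,R)=0$ for all $R>0$. More precisely, the following hold uniformly in $X$.
\begin{enumerate}
\item[(a)] For all $R,a>0$ there is $\varepsilon>0$ such that $\Lambda(X,R)\ge a$ implies $\kappa(X)\ge1/3+\varepsilon$.
\item[(b)] For all $\varepsilon>0$ there are $R,a>0$ such that $\Lambda(X,R)<a$ implies $\kappa(X)\le1/3+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:planar}
The infimum of $\kappa(X)$ over all hyperbolic plane domains is larger than $1/3$. The infimum over all closed hyperbolic surfaces equals $1/3$, and it is not attained.
\end{corollary}

\noindent Thus the improvement in Theorem \ref{th:motion} uses the planarity of $\Ch\setminus E$ in an essential way.

A holomorphic map $f:\B\to T(\Gamma)$ with $f(0)=0$ \emph{lifts} over $r\B$ if $f=\Phi\circ\tilde f$ there for some holomorphic $\tilde f:r\B\to M(\Gamma)$ with $\tilde f(0)=0$. This is always possible for $r=1/3$. Lifting is a weaker requirement than the existence of a section, but it too has a limit not far from $1/3$.

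\begin{theorem}\label{th:lift}
Let $\varepsilon>0$. If $X=\D/\Gamma$ is closed and has sufficiently large injectivity radius, then there are a finite dimensional ball $\B$ and a holomorphic map $f:\B\to T(\Gamma)$ with $f(0)=0$ that does not lift over $(4/\pi^2+\varepsilon)\B$.
\end{theorem}

Our sections are given by an extension formula of the type used by Ahlfors \cite{Ahl} and Epstein \cite{Ep} in univalence criteria. The new point is the choice of the free term in this formula. The ball in Theorem \ref{th:lift} comes from Nehari's argument \cite{Neh}. The dichotomy in Theorem \ref{th:section} is in the spirit of McMullen's theorem \cite{McM} relating amenability to the norm of the Poincar\'e series operator.

\section{Prerequisites}\label{se:prereq}

We give $\D$ the metric $|dz|/(1-|z|^2)$ of curvature $-4$. The symbols $d$, $\nabla$, $\Delta$, the disks $B(w,r)$ and the area measure $d\alpha$ refer to this metric, and $dA$ is Euclidean area. The disk $B(0,r)$ has Euclidean radius $\tanh r$. The injectivity radius $\inj(z)$ is the supremum of the $r$ for which $B(z,r)$ embeds in $X$. It is a $1$-Lipschitz function, unless it is identically infinite. We use the same notation for subsets of $X$ and functions on $X$ as for their lifts to $\D$.

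Let $G$ be the group of conformal automorphisms of $\D$, and $\Gamma\subset G$ a torsion-free discrete subgroup. We write $g^*\varphi=(\varphi\circ g)(g')^2$. Let $Q(\Gamma)$ be the Banach space of holomorphic $\varphi$ on $\D$ with $\gamma^*\varphi=\varphi$ for all $\gamma\in\Gamma$ and with
\[
|\varphi|_h(z):=(1-|z|^2)^2|\varphi(z)|
\]
bounded. Let $L^\infty(\Gamma)$ be the space of bounded $\Gamma$-invariant Beltrami differentials on $\D^*=\Ch\setminus\overline\D$, and $M(\Gamma)$ its open unit ball. For $\mu\in M(\Gamma)$, extended by zero to $\D$, we let $\Phi(\mu)$ be the Schwarzian derivative on $\D$ of a quasiconformal map of $\Ch$ with dilatation $\mu$. The map $\Phi:M(\Gamma)\to Q(\Gamma)$ is holomorphic and open. Its image $T(\Gamma)$ is the Teichm\"uller space of $\D^*/\Gamma$, the mirror image of $X$. For these facts and for \eqref{eq:6k} see \cite{Leh,Nag}.

We use two theorems of Earle, Kra and Krushkal \cite{EKK}. First, an equivariant holomorphic motion over $\D$ extends equivariantly to $\Ch$. Second, every holomorphic map $\D\to T(\Gamma)$ fixing $0$ lifts over $\D$. By the Schwarz lemma on complex lines, the latter gives
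\begin{equation}\label{eq:royden}
f(r\B)\subset T_r(\Gamma)\qquad\text{for holomorphic } f:\B\to T(\Gamma),\ f(0)=0.
\end{equation}

It is convenient to regard tensors as functions on $G$. A function $u$ on $G$ is \emph{invariant} if $u(\gamma\circ g)=u(g)$ for $\gamma\in\Gamma$. It has \emph{weight} $j$ if precomposing $g$ with the rotation by $\theta$ multiplies $u(g)$ by $e^{ij\theta}$. With $\tau_p(\zeta)=(\zeta+p)/(1+\bar p\zeta)$ we set
\[
Du(g)=\partial_p\,u(g\circ\tau_p)\big|_{p=0},\qquad
\Db u(g)=\partial_{\bar p}\,u(g\circ\tau_p)\big|_{p=0}.
\]
These operators obey the product rule, preserve invariance, and change the weight by $+1$ and $-1$ respectively. Functions of weight $0$ are functions on $\D$, and for them $D\Db u=\Delta u/4$. A function of weight $1$ has the form $\omega(g)=\omega_0(g(0))g'(0)$, and then
\begin{equation}\label{eq:Domega}
\begin{aligned}
D\omega(\tau_z)&=(1-|z|^2)^2\,\partial\omega_0(z)-2\bar z(1-|z|^2)\,\omega_0(z),\\
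\Db\omega(\tau_z)&=(1-|z|^2)^2\,\bar\partial\omega_0(z).
\end{aligned}
\end{equation}
Bounded invariant functions $m$ of weight $2$ are identified isometrically with elements of $L^\infty(\Gamma)$ by
\begin{equation}\label{eq:ident}
\mu(1/\bar z)=-(z/\bar z)^2\,m(z),\qquad m(z):=m(\tau_z).
\end{equation}
In this notation the classical formula for $\Phi'=\Phi'(0)$ reads
\begin{equation}\label{eq:dPhi}
(1-|w|^2)^2\,\Phi'(m)(w)=\frac6\pi\int_\D e(w,z)\,m(z)\,d\alpha(z),
\end{equation}
where
\[
e(w,z)=\frac{(1-|w|^2)^2(1-|z|^2)^2}{(1-w\bar z)^4}.
\]
We have $|e(w,z)|=\cosh^{-4}d(w,z)$, so that
\begin{equation}\label{eq:mass}
\int_\D|e(w,\cdot)|\,d\alpha=\pi,\qquad
\int_{\D\setminus B(w,r)}|e(w,\cdot)|\,d\alpha=\frac{\pi}{\cosh^2r}.
\end{equation}

Finally, for $\varphi\in Q(\Gamma)$ we define invariant functions $s_j$ of weight $j+2$ by
\[
g^*\varphi(\zeta)=6\sum_{j\ge0}s_j(g)\zeta^j.
\]
By \eqref{eq:6k} we have $|s_0|\le k$ for $\varphi\in T_k(\Gamma)$. Cauchy's estimates then bound $s_1$ and $s_2$ by absolute constants on $T(\Gamma)$. From
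\[
\tau_p^*\psi=\psi+p\psi'-\bar p(\zeta^2\psi'+4\zeta\psi)+O(|p|^2)
\]
we read off
\begin{equation}\label{eq:Ds}
Ds_0=s_1,\qquad Ds_1=2s_2,\qquad \Db s_0=0,\qquad \Db s_1=-4s_0.
\end{equation}
The Ahlfors--Weill section is $m=3s_0$.

\section{Proofs of Theorems \ref{th:motion}, \ref{th:section} and \ref{th:lift}}\label{se:proofs}

Our first lemma describes the points at which the Ahlfors--Weill section is about to leave the unit ball.

\begin{lemma}\label{lem:rigid}
For all $\eta,R>0$ there is $\delta>0$, independent of $\Gamma$, with the following property. If $\varphi\in T_{1/3+\delta}(\Gamma)$, $g\in G$ and $|s_0(g)|\ge1/3-\delta$, then
\[
|s_1(g)|+|s_2(g)+2s_0(g)^2|<\eta\qquad\text{and}\qquad \inj(g(0))>R.
\]
\end{lemma}

\begin{proof}
After conjugating $\Gamma$ we may take $g=\mathrm{id}$. Suppose that the claim fails for a sequence $\Gamma_n$, $\varphi_n=\Phi(\mu_n)$, where $\|\mu_n\|_\infty<k_n=1/3+\delta_n$ and $\delta_n\to0$. For $\lambda\in\D$ let
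\[
F_{n,\lambda}(\zeta)=\frac1\zeta+\sum_{j\ge1}b_{j,n}(\lambda)\zeta^j
\]
be the univalent function on $\D$ with Schwarzian derivative $\Phi(\lambda\mu_n/k_n)$. The coefficients are holomorphic in $\lambda$ and vanish at $\lambda=0$. They satisfy $\sum_jj|b_{j,n}|^2\le1$ by the area theorem, and $\varphi_n(0)=-6b_{1,n}(k_n)$.

Along a subsequence $b_{j,n}\to b_j$ locally uniformly for every $j$. Since $b_1(0)=0$ and $|b_1(1/3)|\ge1/3$, the Schwarz lemma forces $|b_1(\lambda)|=|\lambda|$. For $j\ge2$ we obtain $|b_j(\lambda)|^2\le1-|\lambda|^2$, so $b_j\equiv0$ by the maximum principle. Hence $F_{n,k_n}\to1/\zeta+c\zeta$ with $|c|=1/3$, and locally uniformly
\[
\varphi_n\to\varphi_\infty=\frac{-6c}{(1-c\zeta^2)^2}.
\]
For $\varphi_\infty$ we have $s_0=-c$, $s_1=0$ and $s_2=-2c^2$ at the identity. The first conclusion therefore holds for large $n$.

Consequently, for large $n$ some nontrivial $\gamma_n\in\Gamma_n$ moves $0$ by at most $2R$. As $\gamma_n$ is not elliptic, one of its powers moves $0$ by a distance in $[1,1+2R]$. These powers subconverge to some $\gamma\in G$ with $\gamma(0)\ne0$ and $\gamma^*\varphi_\infty=\varphi_\infty$. This is impossible, because $|\varphi_\infty|_h$ attains its maximum only at $0$.
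\end{proof}

The next proposition is the core of the paper. For an invariant function $\omega$ of weight $1$, consider the Beltrami differential
\begin{equation}\label{eq:m}
m=\frac{3s_0+\omega^2-D\omega}{1+\Db\omega}.
\end{equation}
By Lemma \ref{lem:ext} below, it represents $\varphi$ whenever all the data are small. We want $\omega$ to depend linearly on $\varphi$ and to decrease $|m|$ at the points described in Lemma \ref{lem:rigid}. The product of $s_0$ with a vector field of positive divergence does this, except for an error of uncontrolled phase. A second term cancels the error by means of the relation $s_2\approx-2s_0^2$.

\begin{proposition}\label{pr:main}
Let $R>0$ and $0<a\le1$. There is $\varepsilon=\varepsilon(R,a)>0$ such that $\Phi$ has a holomorphic section $\sigma$ over $T_{1/3+\varepsilon}(\Gamma)$, with $\sigma(0)=0$, whenever $\Lambda(X,R)\ge a$.
\end{proposition}

\begin{proof}
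We first construct the vector field. On a connected noncompact Riemannian manifold, the equation $\Delta u=-au$ has a positive solution whenever $a$ does not exceed the bottom of the Dirichlet spectrum \cite[Theorem 2.1]{Sul}. No component of $X_R$ is compact, since $\Lambda(X,R)>0$. So there is a positive solution $u$ on $X_R$.

If $z\in X_{R+1}$, then $u$ is defined on $B(z,1)$. Harnack's inequality and interior estimates therefore bound the derivatives of $\log u$ of orders $1$, $2$ and $3$ on $X_{R+1}$ by an absolute constant. Let $\chi$ be the average of the indicator function of $X_{R+2}$ against a fixed smooth radial probability density supported in a disk of radius $1/2$. Then $\chi$ is invariant and supported in $X_{R+1}$, it equals $1$ on $X_{R+3}$, and its derivatives have absolute bounds. Put
\[
\beta=-\chi\,\Db\log u,\qquad \xi=\tfrac3{16}\,\Db\beta ,
\]
extended by zero outside $X_R$. These are smooth invariant functions of weights $-1$ and $-2$. The functions $\beta$, $D\beta$, $\xi$, $D\xi$ and $\Db\xi$ are bounded by an absolute constant, and over $X_{R+3}$ we have
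\begin{equation}\label{eq:div}
D\beta=-\tfrac14\Delta\log u=\tfrac14\big(a+|\nabla\log u|^2\big)\ge\tfrac a4 .
\end{equation}

For $\varphi\in Q(\Gamma)$ set
\[
\omega_1=\beta s_0+\xi s_1,
\]
and let $\sigma(\varphi)=m$ be given by \eqref{eq:m} with $\omega=t\omega_1$, where $t>0$ is to be chosen. The functions $\omega_1$, $D\omega_1$, $\Db\omega_1$ are bounded linear functions of $\varphi$, with absolute bounds on $T(\Gamma)$. Hence, for $t$ below an absolute constant, $\sigma$ is a holomorphic map $T(\Gamma)\to L^\infty(\Gamma)$ with $\sigma(0)=0$, and
\[
m=3s_0-t\big(D\omega_1+3s_0\Db\omega_1\big)+O(t^2)
\]
with an absolute implied constant. By \eqref{eq:Ds},
\begin{align*}
D\omega_1&=s_0D\beta+(\beta+D\xi)s_1+2\xi s_2,\\
\Db\omega_1&=(\Db\beta-4\xi)s_0+s_1\Db\xi=\tfrac43\xi s_0+s_1\Db\xi .
\end{align*}
It follows that
\[
D\omega_1+3s_0\Db\omega_1=s_0D\beta+\big(\beta+D\xi+3s_0\Db\xi\big)s_1+2\xi\,(s_2+2s_0^2).
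\]
Thus there is an absolute constant $C$ such that, for $\varphi\in T(\Gamma)$,
\begin{align}
|m|&\le3|s_0|+Ct,\label{eq:crude}\\
|m|&\le3|s_0|\,\big|1-\tfrac t3D\beta\big|+Ct\big(|s_1|+|s_2+2s_0^2|+t\big).\label{eq:fine}
\end{align}

We now fix the constants. Let $\eta=a/(48C)$, and let $\delta$ be given by Lemma \ref{lem:rigid} for $\eta$ and $R+3$. Choose $t$ so small that in addition $t|D\beta|\le3$ and $Ct\le\min(a/48,\delta)$. Let $\varepsilon=\min(\delta,ta/144)$.

Take $\varphi\in T_{1/3+\varepsilon}(\Gamma)$ and $g\in G$. If $|s_0(g)|<1/3-\delta$, then $|m(g)|\le1-2\delta$ by \eqref{eq:crude}. Otherwise Lemma \ref{lem:rigid} applies. In particular $g(0)\in X_{R+3}$, and \eqref{eq:div} and \eqref{eq:fine} give
\[
|m(g)|\le(1+3\varepsilon)\Big(1-\frac{ta}{12}\Big)+\frac{ta}{24}\le1-\frac{ta}{48}.
\]
Therefore $\sigma$ maps $T_{1/3+\varepsilon}(\Gamma)$ into $M(\Gamma)$.

The map $\mu\mapsto\Phi(\sigma(\Phi(\mu)))-\Phi(\mu)$ is now holomorphic on the ball $\|\mu\|_\infty<1/3+\varepsilon$. It vanishes near $0$ by Lemma \ref{lem:ext}, and hence identically. This shows that $\sigma$ is a section.
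\end{proof}

It remains to justify formula \eqref{eq:m}. It is a variant of the extensions in \cite{Ahl,Ep}, and we only need it for small data, where the proof is short.

\begin{lemma}\label{lem:ext}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\varphi\in Q(\Gamma)$, and let $\omega$ be a smooth invariant function of weight $1$. If $|s_0|$, $|\omega|$, $|D\omega|$ and $|\Db\omega|$ are less than $\varepsilon_0$ on $G$, then \eqref{eq:m} defines an element $m\in M(\Gamma)$ with $\Phi(m)=\varphi$.
\end{lemma}

\begin{proof}
Clearly $m$ is invariant of weight $2$, and $\|m\|_\infty\le1/2$ for small $\varepsilon_0$. Let $u_1,u_2$ be independent solutions of $u''+\frac12\varphi u=0$, so that $f=u_1/u_2$ has Schwarzian derivative $\varphi$. For $z\in\D$ put
\[
q(z)=\frac{\bar z}{1-|z|^2}+\omega_0(z),\qquad V_j=u_j'+qu_j,\qquad F(1/\bar z)=\frac{V_1(z)}{V_2(z)}.
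\]
We have
\[
\partial V_j=qV_j-\big(\tfrac12\varphi+q^2-\partial q\big)u_j,\qquad \bar\partial V_j=u_j\,\bar\partial q,
\]
and $W=u_1V_2-u_2V_1$ is a nonzero constant. Using \eqref{eq:Domega}, and evaluating functions on $G$ at $\tau_z$, we get
\begin{align*}
V_2\,\partial V_1-V_1\,\partial V_2&=-W(1-|z|^2)^{-2}\,(3s_0+\omega^2-D\omega),\\
V_2\,\bar\partial V_1-V_1\,\bar\partial V_2&=W(1-|z|^2)^{-2}\,(1+\Db\omega).
\end{align*}
So $F:\D^*\to\Ch$ is an orientation preserving local diffeomorphism, and its dilatation corresponds to $m$ under \eqref{eq:ident}.

Let $F_0$ be equal to $f$ on $\D$, and given on $\D^*$ by the same formula with $\omega=0$. By the Ahlfors--Weill theorem, $F_0$ extends to a quasiconformal homeomorphism of $\Ch$ whose Beltrami coefficient has norm at most $3\varepsilon_0$.

We claim that $\Psi=F_0^{-1}\circ F$ maps $\D^*$ into itself and moves every point by hyperbolic distance at most $1$. Let $g\in G$ and let $P$ be a M\"obius map. Replacing $f$ and $\omega_0$ by $P\circ f\circ g$ and $(\omega_0\circ g)g'$ replaces $F$ and $F_0$ by $P\circ F\circ g$ and $P\circ F_0\circ g$. Hence it suffices to consider the point $\infty$, with $u_1=1+O(\zeta^2)$ and $u_2=\zeta+O(\zeta^3)$. Then $F(\infty)=\omega_0(0)$, while $1/F_0$ fixes $0$ and $\infty$ and has derivative $1$ at $0$. As $\varepsilon_0\to0$, such maps $1/F_0$ converge uniformly to the identity in the spherical metric. This proves the claim.

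Thus $\Psi$ is a proper local homeomorphism of $\D^*$, and therefore a homeomorphism. It is quasiconformal and has identity boundary values. Extend it by the identity to $\overline\D$. Then $F_0\circ\Psi$ is a quasiconformal map of $\Ch$ which equals $f$ on $\D$ and has dilatation $m$ on $\D^*$.
\end{proof}

For the upper bounds we test right inverses of $\Phi'$ on the Poincar\'e series
\[
K_w=(1-|w|^2)^2\sum_{\gamma\in\Gamma}\gamma^*\big[(1-\bar w\zeta)^{-4}\big],\qquad w\in\D.
\]
The orbit of $0$ is uniformly separated, so $\sum_\gamma(1-|\gamma(\zeta)|^2)^2$ is bounded on $\D$. Hence $(1-|w|^2)^{-2}K_w$ is a power series in $\bar w$, convergent on $\D$, with coefficients in $Q(\Gamma)$.

Let $w\in X_r$ and $0<s\le r$. The disks $B(\gamma w,s)$ are disjoint. Let $m_{w,s}\in L^\infty(\Gamma)$ vanish outside these disks and be equal to
\[
\frac{\coth^2s}{6}\,\frac{e(z,w)}{|e(z,w)|}\qquad\text{for } z\in B(w,s).
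\]
The disk $B(w,s)$ contributes exactly $e(\zeta,w)$ to $(1-|\zeta|^2)^2\Phi'(m_{w,s})(\zeta)$ in \eqref{eq:dPhi}. For $w=0$ this follows by integrating over circles, and the general case follows by M\"obius covariance. Summing over $\Gamma$, we obtain
\begin{equation}\label{eq:Kw}
K_w=\Phi'(m_{w,s}),\qquad \|m_{w,s}\|_\infty=\tfrac16\coth^2s.
\end{equation}
If $w$ is a point of its orbit nearest to $\zeta$, then all the other disks $B(\gamma w,r/2)$ lie outside $B(\zeta,r/2)$. Taking $s=r/2$ and using \eqref{eq:mass}, we find for such $\zeta$ that
\begin{equation}\label{eq:tail}
\big|(1-|\zeta|^2)^2K_w(\zeta)-e(\zeta,w)\big|\le\sinh^{-2}(r/2).
\end{equation}

\begin{lemma}\label{lem:trace}
Let $L:Q(\Gamma)\to L^\infty(\Gamma)$ be a bounded linear map with $\Phi'\circ L=\mathrm{id}$. Suppose that $\|LK_w\|_\infty\le M$ for all $w\in X_r$, and that $\Lambda(X,2r)<a$. Then
\[
1-\sinh^{-2}(r/2)\le M\big(2+6\cosh^{-2}r+12r\sqrt a\,\big).
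\]
\end{lemma}

\begin{proof}
Put $A(z,w)=(LK_w)(z)$. We choose bounded representatives for the coefficients of the power series of $(1-|w|^2)^{-2}LK_w$. Then $A$ is jointly measurable. For almost every $z$, the function $(1-|w|^2)^{-2}A(z,w)$ is antiholomorphic in $w$, and $|A(z,w)|\le M$ for all $w\in X_r$.

The kernel $H(z,w)=e(w,z)A(z,w)$ is invariant under the diagonal action of $\Gamma$. We integrate it in each variable separately.

First let $w\in X_r$. Apply \eqref{eq:dPhi} to $m=LK_w$ and \eqref{eq:tail} with $\zeta=w$, and discard the complement of $B(w,r)$ by \eqref{eq:mass}. This gives
\begin{equation}\label{eq:inz}
\Big|1-\frac6\pi\int_{B(w,r)}H(z,w)\,d\alpha(z)\Big|\le\sinh^{-2}(r/2)+6M\cosh^{-2}r.
\end{equation}
Next, for almost every $z\in X_{2r}$ the mean value property gives
\begin{equation}\label{eq:inw}
\Big|\int_{B(z,r)}H(z,w)\,d\alpha(w)\Big|
=|A(z,z)|\int_{|\zeta|<\tanh r}(1-|\zeta|^2)^2\,dA(\zeta)\le\frac\pi3M.
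\end{equation}
Here the equality is immediate for $z=0$, and the general case follows by covariance.

Choose a real $v\in C_c^\infty(X_{2r})$ with $\int_Xv^2\,d\alpha=1$ and $\int_X|\nabla v|^2\,d\alpha<a$. Let $\Omega$ be the quotient of $\{(z,w):d(z,w)<r\}$ by the diagonal action of $\Gamma$, with the measure $d\alpha\,d\alpha$. By \eqref{eq:inz} and \eqref{eq:inw},
\begin{gather*}
\frac6\pi\Big|\int_\Omega v(w)^2H\Big|\ge1-\sinh^{-2}(r/2)-6M\cosh^{-2}r,\\
\frac6\pi\Big|\int_\Omega v(z)^2H\Big|\le2M.
\end{gather*}
If $v(z)\ne0$ or $v(w)\neq0$ at a point of $\Omega$, then $w\in X_r$, and so $|H|\le M|e|$ there. Integrate $|\nabla(v^2)|$ along the geodesic from $w$ to $z$, and use polar coordinates at $w$. By \eqref{eq:mass} and the invariance of the Liouville measure under the geodesic flow,
\[
\int_\Omega|v(z)^2-v(w)^2|\,|e(w,z)|\le\pi r\int_X|\nabla(v^2)|\,d\alpha\le2\pi r\sqrt a.
\]
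So the left sides of the two preceding inequalities differ by at most $12Mr\sqrt a$, and the lemma follows.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th:section}]
Part (a) is Proposition \ref{pr:main}, applied with $\min(a,1)$ in place of $a$.

For (b), let $\sigma$ be a holomorphic section over $T_k(\Gamma)$ with $\sigma(0)=0$. Then $L=\sigma'(0)$ is a right inverse of $\Phi'$. The map $\sigma\circ\Phi$ sends the ball of radius $k$ into the unit ball and fixes $0$, so $\|L\circ\Phi'\|\le1/k$ by the Schwarz lemma. By \eqref{eq:Kw} we may take $M=\coth^2r/(6k)$ in Lemma \ref{lem:trace}. If $r$ is large and $\Lambda(X,2r)<r^{-4}$, we obtain
\[
k\le\frac{\coth^2r\,\big(2+6\cosh^{-2}r+12/r\big)}{6\big(1-\sinh^{-2}(r/2)\big)}.
\]
The right side tends to $1/3$ as $r\to\infty$. This proves (b). The stated equivalence follows from (a), (b) and the inequality $\kappa(X)\ge1/3$.
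\end{proof}

\begin{proof}[Proof of Corollary \ref{co:planar}]
Let $X\subset\C$ be a hyperbolic domain, and let $U$ be the logarithm of the density of its hyperbolic metric with respect to $|dz|$. Then $\Delta U=4$. If $p:\D\to X$ is a universal covering with $p(0)\in X_1$, then $p$ is univalent on $\{|\zeta|<\tanh1\}$. Bieberbach's inequality gives
\[
|\nabla U|(p(0))=|p''(0)/p'(0)|\le4/\tanh1.
\]
For $v\in C_c^\infty(X_1)$ we therefore have
\[
4\int_Xv^2\,d\alpha=-2\int_Xv\,\langle\nabla v,\nabla U\rangle\,d\alpha\le\frac8{\tanh1}\,\|v\|_2\,\|\nabla v\|_2 .
\]
Thus
\begin{equation}\label{eq:planar}
\Lambda(X,1)\ge\tfrac14\tanh^21>\tfrac17,
\end{equation}
and the first claim follows from Theorem \ref{th:section}(a).

If $X$ is closed, then $X_R$ is empty for large $R$, so $\kappa(X)>1/3$. On the other hand, surface groups are residually finite, so for every $R$ there is a closed surface with $X_R=X$. Constant functions show that $\Lambda(X,R)=0$ for this surface, and Theorem \ref{th:section}(b) applies.
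\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lift}]
For $\varphi\in Q(\Gamma)$ define
\[
N(\varphi)=\sup_{\ell,v}\ \frac{\frac12\int_\R|\varphi|_h(\ell(t))\,v(t)^2\,dt}{\int_\R\big(v'(t)^2+v(t)^2\big)\,dt},
\]
where $\ell$ runs over the unit speed geodesics of $\D$ and $v$ over the nonzero real compactly supported Lipschitz functions. This is a norm, and $N(\varphi)\le\frac12\sup|\varphi|_h$. Let $\B$ be its open unit ball.

We first check, following Nehari \cite{Neh}, that $\B\subset T(\Gamma)$. Suppose that $N(\varphi)<1$ and that a function with Schwarzian derivative $\varphi$ takes the same value at two points. After an automorphism of $\D$ we may assume that they are real. Some nontrivial solution of $u''+\frac12\varphi u=0$ vanishes at both points. The function $v(t)=u(\tanh t)\cosh t$ solves
\[
v''-v+\tfrac12\varphi(\tanh t)\cosh^{-4}t\;v=0.
\]
Multiplying by $\bar v$ and integrating between the two zeros contradicts $N(\varphi)<1$.

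Thus, for $0<N(\varphi)<1$, the functions $\zeta+O(\zeta^3)$ with Schwarzian derivatives $\lambda\varphi/N(\varphi)$, $\lambda\in\D$, are univalent. They form an equivariant holomorphic motion of $\D$, and its equivariant extension shows that $\varphi\in T(\Gamma)$. Let $f:\B\to T(\Gamma)$ be the inclusion.

Assume now that $X_{2r}=X$. We claim that, uniformly in $X$ and $w$,
\begin{equation}\label{eq:NK}
N(K_w)\le2/\pi^2+o(1)\qquad\text{as } r\to\infty.
\end{equation}
Under the substitution above, Wirtinger's inequality on $(-1,1)$ becomes
\begin{equation}\label{eq:wirt}
\frac12\int_\R\frac{v^2}{\cosh^4t}\,dt\le\frac2{\pi^2}\int_\R(v'^2+v^2)\,dt.
\end{equation}
By \eqref{eq:tail} we have $|K_w|_h\le\cosh^{-4}d(\cdot,\Gamma w)+o(1)$. A geodesic $\ell$ meets the disks $B(\gamma w,r/2)$ in intervals $I_j$ at mutual distance at least $r$. Outside these intervals $|K_w|_h=o(1)$. On $I_j$ we have
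\[
|K_w|_h(\ell(t))\le\cosh^{-4}(t-t_j)+o(1),
\]
where $\ell(t_j)$ is the point of $\ell$ nearest to the centre of the corresponding disk. Choose cutoffs $0\le\chi_j\le1$, nonzero on disjoint sets, with $\chi_j=1$ on $I_j$ and $|\chi_j'|\le2/r$. Applying a translate of \eqref{eq:wirt} to each $\chi_jv$ and summing gives \eqref{eq:NK}.

Suppose that $f$ has a lift $\tilde f$ over $\rho\B$. Then $L=\tilde f'(0)$ is a right inverse of $\Phi'$, and $\|L\varphi\|_\infty\le N(\varphi)/\rho$ by the Schwarz lemma. Since $\Lambda(X,2r)=0$, Lemma \ref{lem:trace} and \eqref{eq:NK} give
\[
1-o(1)\le\frac{2/\pi^2+o(1)}{\rho}\,(2+o(1)).
\]
Hence $\rho\le4/\pi^2+o(1)$, as required.
\end{proof}

We come finally to the main theorem. The deduction from the existence of sections follows \cite{BR}.

\begin{proof}[Proof of Theorem \ref{th:motion}]
Let $r_0=1/3+\varepsilon(1,1/7)$, with $\varepsilon$ as in Proposition \ref{pr:main}. Let $h$ be a holomorphic motion of $E$ over $\B$. After conjugating by a fixed M\"obius map and composing with a holomorphic family of M\"obius maps, we may assume that $E$ contains $0,1,\infty$ and that $h$ fixes these points. If $E$ has no other points, there is nothing to prove.

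Suppose first that $E$ is finite, and choose $\Gamma$ with $\D^*/\Gamma=\Ch\setminus E$. For $\mu\in M(\Gamma)$, regarded as a Beltrami coefficient on $\Ch$, let $w^\mu$ be the quasiconformal map with dilatation $\mu$ fixing $0,1,\infty$. The map $\Phi(\mu)\mapsto w^\mu|_E$ is the holomorphic universal covering of the space of injections $E\to\Ch$ fixing these three points. Since $\B$ is simply connected, $h$ is induced by a holomorphic map $f:\B\to T(\Gamma)$ with $f(0)=0$.

By \eqref{eq:royden} we have $f(r_0\B)\subset T_{r_0}(\Gamma)$. The surface $\D/\Gamma$ is the mirror image of $\Ch\setminus E$, and hence a plane domain. By \eqref{eq:planar} and Proposition \ref{pr:main}, there is a holomorphic section $\sigma$ over $T_{r_0}(\Gamma)$ with $\sigma(0)=0$. Put $\mu_x=\sigma(f(x))$. By the Ahlfors--Bers theorem \cite{AB}, $(x,z)\mapsto w^{\mu_x}(z)$ is a holomorphic motion of $\Ch$ over $r_0\B$. It agrees with $h$ on $E$, and the Schwarz lemma gives
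\begin{equation}\label{eq:dil}
\|\mu_x\|_\infty\le\|x\|/r_0.
\end{equation}

For general $E$, apply this to every finite subset $E'\subset E$ containing $0,1,\infty$ and at least one more point. We obtain motions $h_{E'}$ of $\Ch$, which form a net under inclusion. By \eqref{eq:dil}, for each $x\in r_0\B$ the maps $h_{E'}(x,\cdot)$ lie in a compact family of normalized quasiconformal homeomorphisms. By Tychonoff's theorem, a subnet converges for every $x$ to such a homeomorphism $\hat h(x,\cdot)$. Clearly $\hat h=h$ on $r_0\B\times E$, and $\hat h(0,\cdot)=\mathrm{id}$.

For fixed $z\in\C$, the holomorphic functions $h_{E'}(\cdot,z)$ are uniformly bounded on $r\B$ for each $r<r_0$, again by \eqref{eq:dil}. Their pointwise limit $\hat h(\cdot,z)$ is therefore holomorphic, and $\hat h$ is the desired extension.
\end{proof}

\section{Further comments and discussion}\label{se:comments}

We begin with the question of sharpness. Theorem \ref{th:motion} shows that $1/3$ is not the optimal radius for holomorphic motions, but it does not identify that radius. The only ineffective step is Lemma \ref{lem:rigid}. Even with a quantitative version of it, the gain would be small, since we use only a first order perturbation of the Ahlfors--Weill section. A substantially larger radius would seem to require a different construction.

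The proof uses planarity only through \eqref{eq:planar}. By \eqref{eq:royden}, the same improvement holds for lifts of holomorphic maps $\B\to T(\Gamma)$ over any family of surfaces on which $\Lambda(X,R)$ is bounded below for some fixed $R$. Examples are surfaces of bounded area, surfaces whose injectivity radius is bounded above, and surfaces with a uniform positive lower bound on the bottom of the spectrum.

Our sections are not conformally natural, since they depend on the choice of the positive function $u$. On a closed surface no vector field has positive divergence everywhere. The negative divergence must then be placed where the injectivity radius is small, that is, away from the points of Lemma \ref{lem:rigid}. Theorem \ref{th:section}(b) shows that this obstruction is not an artefact of the method.

For lifts from balls into arbitrary Teichm\"uller spaces, the best universal radius lies between $1/3$ and $4/\pi^2=0.405\ldots$ by Theorem \ref{th:lift}. Theorem \ref{th:section}(b) does not decide its value, as it concerns sections over a whole Teichm\"uller ball. Theorem \ref{th:lift}, in turn, gives no upper bound for $r_0$, because the extension of a motion is not required to be equivariant. It would be interesting to know whether the universal lifting radius is also larger than $1/3$.

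\end{document}
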